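\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}

\begin{document}

\begin{center}
{\Large\bf Critical Holographic RG-flows between\\[4pt] Interface and Boundary CFTs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
$\mathrm{AdS}_d$ sliced solutions of gravity coupled to a scalar are known numerically to change from regular interfaces to singular one-sided geometries as a relevant source grows. We derive this transition analytically for every $d\ge2$ and show that it comes in two types, distinguished by the logarithmic slope of the potential. For shallow potentials the complete phase diagram is obtained, and the neck of the geometry closes with a universal exponent given in closed form. For steep potentials the neck cannot close, and every threshold solution oscillates forever. The two examples of Gutperle and Samani belong to different types. In their $d=2$ model we prove that the critical source is unique, and we determine the critical behavior of the effective central charge, the energy transmission and the boundary entropy.
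\end{abstract}

\section{Introduction}

The AdS/CFT correspondence \cite{Maldacena,GKP,Witten} gives access to conformal interfaces and boundaries at strong coupling. A planar defect preserves $\mathrm{SO}(2,d-1)$, so its dual is foliated by copies of $\mathrm{AdS}_d$. Interface CFTs (ICFTs) are described by branes \cite{KR} or by smooth Janus geometries \cite{BGH}. Boundary CFTs (BCFTs) are described by geometries which end in the bulk \cite{Takayanagi}.

Gutperle and Samani \cite{GS} found both kinds of geometry in a single family. They used the Janus ansatz to turn on a relevant operator with source $\beta/x_\perp^{d-\Delta}$, and integrated the equations numerically for a quartic potential in $d=2$ and for the GPPZ potential \cite{GPPZ} in $d=4$. Small sources gave regular interfaces. Beyond a critical source the solutions were singular and were interpreted as BCFTs. In $d=2$ they observed that the warp factor approaches a zero at the transition while the data on the second boundary diverge. The $d=4$ example was described as qualitatively the same.

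Since then, analytic solutions have been constructed by reconstructing the potential from the solution \cite{Korovin}. Supersymmetric families were studied in \cite{BPW,Arav}. In \cite{Arav} critical exponents were found numerically for a different degeneration, in which the flow approaches another AdS vacuum. Spaces of solutions have been mapped numerically in \cite{GGKNN,GHM}. The closest work is that of Ghodsi, Kiritsis and Nitti \cite{GKN}. For a confining potential they found, numerically and in an approximate expansion, that one-boundary and two-boundary solutions are separated by solutions with infinitely many oscillations. To our knowledge the transition has not been established for any general class of potentials, and the exponents with which an interface pinches off have not been found.

The goal of this paper is to supply both. The controlling quantity is the logarithmic slope $\sigma$ of the potential, defined in \eqref{sigma}, and its limit $\sigma_\infty$ at large field.
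\begin{itemize}
\item If $\sup|\sigma|<1$, we classify all solutions with an AdS boundary (Theorem \ref{thm:phase}). At distance $\epsilon$ from the transition, the minimum of the warp factor scales as $\epsilon^{\gamma+o(1)}$, where
\begin{equation}\label{gamma}
\gamma=\frac{\sigma_\infty}{k},\qquad
k=\frac12\Big[(d-1)\sigma_\infty+\sqrt{(d-1)^2\sigma_\infty^2+8(d-1)(d-\sigma_\infty^2)}\Big].
\end{equation}
For polynomial potentials it vanishes as a power of $1/|\ln\epsilon|$ (Theorem \ref{thm:scale}).
\item The $d=2$ model of \cite{GS} is of this type and has exactly one critical source $\beta_c$ (Theorem \ref{thm:quartic}). With $\epsilon=|\beta-\beta_c|$, the effective central charge vanishes as $|\ln\epsilon|^{-2}$ and the transmission coefficient as $|\ln\epsilon|^{-3}$. The boundary entropy stays finite and has a $|\ln\epsilon|^{-1}$ cusp. We compute all three coefficients.
\item If $\sigma_\infty>1$, the warp factor of regular solutions has a uniform positive lower bound, and every threshold solution oscillates forever (Theorem \ref{thm:steep}). This includes GPPZ. It proves the existence of the oscillating threshold solutions seen in \cite{GKN}, and extends it from the confining window $\sqrt d<\sigma_\infty<d$ to all $\sigma_\infty>1$.
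\end{itemize}

Several of our tools are borrowed. The equations are those of a closed FRW universe \cite{ST}. For a pure exponential potential, the compact phase space and its curvature scaling saddle are known \cite{Halliwell,CG}, and so is a change of the phase portrait at the slope corresponding to $\sigma=1$ \cite{CG}. The effect of steepness on bounces was studied numerically in \cite{Toporensky}. Extracting an exponent from one unstable mode is an idea from critical collapse \cite{Choptuik,KHA}, and our two transitions resemble its types II and I. The comparison argument is the standard one for cooperative systems \cite{Smith}.

In section \ref{sec2} we write the equations as a dynamical system and describe the space of solutions. In section \ref{sec3} we analyze the transition, first for shallow potentials and the $d=2$ example, and then for steep potentials and the $d=4$ example. Entanglement entropy and energy transmission are evaluated in section \ref{sec4}. Section \ref{sec5} lists what remains open.

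\section{AdS slicing and the space of solutions}\label{sec2}

We use the conventions of \cite{GS},
\begin{equation}
S=\int \dd^{d+1}x\sqrt{|g|}\Big(-\frac14R+\frac12(\partial\phi)^2+V(\phi)\Big),
\end{equation}
and rescale the field and the potential,
\begin{equation}\label{sigma}
\chi=\sqrt{\frac{2}{d(d-1)}}\;\phi,\qquad U(\chi)=-\frac{4V}{d(d-1)},\qquad \sigma(\chi)=\frac{\partial_\chi U}{2U}.
\end{equation}
Throughout, $U$ is smooth and even, $\partial_\chi U>0$ for $\chi>0$, and $U\to\infty$ at large field. Near the origin $U=1+\Delta(d-\Delta)\chi^2+\cdots$ with $d/2<\Delta<d$. We assume that $\sigma$ has a finite limit $\sigma_\infty$ as $\chi\to+\infty$, and we put $\sigma_m=\sup|\sigma|$. The potential is called \emph{shallow} if $\sigma_m<1$ and \emph{steep} if $\sigma_\infty>1$.

We write $F\sim G$ if $F/G\to1$, and $F\asymp G$ if $F/G$ stays between positive constants.

\subsection{Janus ansatz and first order equations}

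The ansatz is
\begin{equation}
\dd s^2=\dd r^2+a(r)^2\,\dd s^2_{\mathrm{AdS}_d},\qquad \phi=\phi(r),\qquad a=e^A.
\end{equation}
The coordinate $\mu$ and the metric function $f$ of \cite{GS} are given by $\dd\mu=\dd r/a$ and $f=a^2$. With a prime denoting $\dd/\dd r$, the equations of motion are
\begin{equation}\label{eom}
\chi''+d\,A'\chi'+\sigma U=0,\qquad A''=a^{-2}-d\,\chi'^2,\qquad A'^2+a^{-2}=\chi'^2+U\equiv N^2 .
\end{equation}
Define
\begin{equation}
\dd\tau=N\dd r,\qquad s=\tanh u=\frac{\chi'}{N},\qquad q=\tanh w=-\frac{A'}{N},
\end{equation}
so that $\sinh u=\chi'/\sqrt U$ and $\sinh w=-a'$. Differentiating the last two relations, with a dot for $\dd/\dd\tau$, we obtain
\begin{equation}\label{sys}
\dot\chi=s,\qquad \dot u=d\,qs-\sigma(\chi),\qquad \dot w=d\,s^2-1 .
\end{equation}
The geometry is recovered from
\begin{equation}\label{aux}
N=\sqrt U\cosh u\ge1,\quad a=\frac{\cosh w}{N},\quad \dot A=-q,\quad \frac{\dot N}{N}=d\,qs^2,\quad \dot\mu=\frac1{\cosh w}.
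\end{equation}
The right hand sides of \eqref{sys} are bounded, so solutions exist for all $\tau$. In the variables $(\chi,s,q)$ the system extends smoothly to $q=\pm1$, where it describes Poincar\'e sliced flows. It is invariant under the reflection $(\chi,u)\to(-\chi,-u)$ and under the reversal $(\tau,u,w)\to(-\tau,-u,-w)$.

We will often use Barbalat's lemma: if a function converges and its derivative is uniformly continuous, then the derivative tends to zero. In particular, $s\to0$ whenever $\chi$ is eventually monotone and bounded.

\subsection{Holographic dictionary}

An asymptotically $\mathrm{AdS}_{d+1}$ end corresponds to $(\chi,s,q)\to(0,0,\pm1)$ as $\tau\to\mp\infty$.

\begin{lemma}\label{lem:trap}
If $a>1$ and $q<0$ at some $\tau$, then $q$ stays negative and the solution has an AdS end as $\tau\to+\infty$.
\end{lemma}
\begin{proof}
While $q<0$ the warp factor increases, and $\cosh w=aN\ge a$. Hence $q\le-q_0<0$ for all later $\tau$, so $a\to\infty$ and $w\to-\infty$. Since $N$ decreases, $\chi$ and $u$ are bounded and $\int s^2\dd\tau<\infty$. Barbalat's lemma gives $s\to0$ and then $\dot u\to0$, so $\chi\to0$. The fixed point $(0,0,-1)$ has eigenvalues $-(d-\Delta)$, $-\Delta$ and $-2$, which are the usual AdS falloffs.
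\end{proof}

Let $\cP$ be the set of solutions with an AdS end at $\tau\to-\infty$, where we put $\mu=0$. Since $q$ can vanish only where $a\le1$, Lemma \ref{lem:trap} shows that each of them crosses $a=2$ with $q>0$ exactly once. By the reversed lemma, every value of $(\chi,u)$ occurs at this crossing. Thus $\cP$ is a plane, with the vacuum $a=\cosh r$ at its origin. The standard expansion
\begin{equation}
\phi=\beta\,\mu^{d-\Delta}+\cdots+\alpha\,\mu^\Delta+\cdots
\end{equation}
provides another set of global coordinates, the source $\beta$ and the expectation value $\alpha$. The solutions of \cite{GS} form the ray $\alpha=0$, $\beta\geq0$.

A solution is \emph{regular} if it has a second AdS end. In that case we denote the position of that end by $\mu_+$, the data there by $(\alpha_+,\beta_+)$, and the minimum of $a$ by $a_{\min}$. By Lemma \ref{lem:trap} the set $\cR$ of regular solutions is open, and any other solution stays in $a\le2$ after entering this region. A solution is \emph{singular} if $\chi$ is unbounded. Its curvature is then unbounded, because the Ricci tensor along the slices equals $-d\,U$ times the metric.

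\section{The transition from ICFT to BCFT}\label{sec3}

\subsection{Phase diagram for shallow potentials}

Put $s_*=\tanh u_*=1/\sqrt d$ and $q_*=\tanh w_*=\sigma_\infty/\sqrt d$.

\begin{theorem}\label{thm:phase}
For a shallow potential, $\cP$ is the disjoint union of $\cR$ and the four sets of singular solutions
\begin{align*}
\cK_\pm:&\quad \chi\to\pm\infty,\quad (s,q)\to(\pm1,1) &&\text{(kinetic)},\\
\cC_\pm:&\quad \chi\to\pm\infty,\quad (s,q)\to(\pm s_*,q_*) &&\text{(critical)}.
\end{align*}
All five sets are nonempty, and $\cR$ and $\cK_\pm$ are open. Near each of its points, $\cC_\pm$ is a Lipschitz curve with $\cR$ on one side and $\cK_\pm$ on the other.
\end{theorem}

Kinetic solutions end at finite $r$. On critical solutions $a\to0$ and $a'\to-\sigma_\infty/\sqrt{d-\sigma_\infty^2}$, so for $\sigma_\infty>0$ they end in a cone over $\mathrm{AdS}_d$.

\begin{proof}
\emph{Step 1: invariant regions.} From \eqref{sys},
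\begin{equation}\label{cones}
\frac{\dd}{\dd\tau}(w\mp u)=d\,s(s\mp q)-(1\mp\sigma).
\end{equation}
This is negative where $w\mp u=0$. Hence each of $w\pm u$ changes sign at most once.

Solutions start in the region $w>|u|$. There \eqref{cones} shows that $w-|u|$ decreases at a rate of at least $1-\sigma_m$, so they leave it. In the region $E=\{w\le-|u|\}$, the quantity $w+|u|$ decreases at least at the same rate. A solution which enters $E$ at $\tau_E$ therefore obeys
\begin{equation}\label{inE}
w\le-(1-\sigma_m)(\tau-\tau_E).
\end{equation}
It has $a\to\infty$ and is regular by Lemma \ref{lem:trap}. The only exit from the wedges $W_\pm=\{\pm u>|w|\}$ is into $E$. So every other solution stays in one wedge forever, and by reflection we may take it to be $W_+$.

\emph{Step 2: solutions which stay in $W_+$.} Here $\chi\to+\infty$. Otherwise $s\to0$, hence $w\to0$, which contradicts $\dot w\to-1$. For small $\eta>0$ choose $\chi_\eta>0$ such that $|\sigma-\sigma_\infty|<\eta$ for $\chi\ge\chi_\eta$. In this range of $\chi$ define
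\begin{equation}
Q_+=\{s\ge s_*,\ q\ge q_*+\eta\},\qquad Q_-=\{0<s\le s_*,\ q\le q_*-\eta\}.
\end{equation}
In $Q_+$ we have $\dot w\ge0$ and $\dot u>(\sqrt d-1)\eta$. So $Q_+$ is invariant, and solutions in it are kinetic. Every solution in $\cK_+$ enters its interior, so $\cK_+$ is open.

In $Q_-$ we have $\dot w\le0$ and $\dot u<0$. (For $q\le0$ use $\sigma>0$, and for $q>0$ use $d\,qs\le\sigma_\infty-\sqrt d\,\eta$.) A solution in $Q_-\cap W_+$ then soon has $\dot w$ bounded above by a negative constant while $u$ decreases, so it leaves $W_+$.

A non-kinetic solution which stays in $W_+$ must thus avoid both $Q_\pm$. For $\chi\geq\chi_\eta$ this means
\begin{equation}\label{band}
q\ge q_*+\eta\ \Rightarrow\ \dot w<0,\qquad q\le q_*-\eta\ \Rightarrow\ \dot w>0 .
\end{equation}
Since $\eta$ is arbitrary, $w$ converges. Since $\ddot w$ is bounded, $\dot w\to0$ and $s\to s_*$. Then both $u$ and $\dot u$ converge, so $\dot u\to0$ and $q\to q_*$. The solution is critical.

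\emph{Step 3: comparison.} Where $\chi>0$ and $u>0$, we use $\chi$ as the independent variable. For $z=(u,w)$,
\begin{equation}\label{coop}
\frac{\dd z}{\dd\chi}=\Big(d\,q-\frac\sigma s,\ d\,s-\frac1s\Big),\qquad
J=\begin{pmatrix}\sigma(1-s^2)/s^2& d(1-q^2)\\ (d+s^{-2})(1-s^2)&0\end{pmatrix},
\end{equation}
where $J$ is the Jacobian with respect to $z$. Its entries are nonnegative, and the off-diagonal ones are positive. The difference $D$ of two solutions obeys $\dd D/\dd\chi=\bar JD$, where $\bar J$ is the average of $J$ over the segment joining them. Hence, if both components of $D$ are nonnegative at one value of $\chi$, they are nondecreasing from there on. Inequalities between vectors are meant componentwise below.

Let $\bar z\in\cC_+$ have $\bar u>0$ for $\chi\ge\chi_0>0$, and let $z$ be a different solution.
\begin{itemize}
\item[(a)] If $z(\chi_0)\ge\bar z(\chi_0)$, then $z$ extends to $\chi=\infty$ and cannot tend to $z_*=(u_*,w_*)$. So $z\in\cK_+$.
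\item[(b)] If $z(\chi_0)\le\bar z(\chi_0)$ and $z(\chi_0)\in W_+$, then $z$ cannot stay in $W_+$, since it could be neither kinetic nor critical. So $z\in\cR$.
\end{itemize}

Now fix $\Gamma\in\cC_+$, and take $\chi_0$ so large that $\Gamma$ is in $W_+$ there. The value $z(\chi_0)$ is a smooth chart on $\cP$ near $\Gamma$. Consider a short segment through $\Gamma$ in the direction $(1,1)$. Its ends lie in $\cK_+$ and $\cR$, and by openness so do the ends of nearby parallel segments. By connectedness each such segment contains a critical point. By (a) and (b) this point is unique, with $\cK_+$ above it and $\cR$ below it. No two critical points are ordered, so they form a $1$-Lipschitz graph over the direction $(1,-1)$.

Finally, data at $a=2$ with large $\chi$ and large $u$ lie in $Q_+$, so $\cK_+$ is nonempty. Since $\cP$ is connected, $\cK_+$ has a boundary point, which can only belong to $\cC_+$.
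\end{proof}

\subsection{Critical scaling}

\begin{theorem}\label{thm:scale}
Let the potential be shallow, and let regular solutions approach a point of $\cC_\pm$. Let $\epsilon$ be their distance from $\cC_\pm$ in any smooth chart. With $\gamma$ and $k$ as in \eqref{gamma},
\begin{equation}\label{scaling}
a_{\min}\to0,\qquad a_{\min}=\epsilon^{\gamma+o(1)},\qquad \mu_+\sim\frac{\sqrt{d-\sigma_\infty^2}}{k}\,|\ln\epsilon|,\qquad |\alpha_+|+|\beta_+|\to\infty .
\end{equation}
If $U\sim h\chi^p$ at large field, then $k=\sqrt{2d(d-1)}$ and
\begin{equation}\label{logscaling}
a_{\min}\sim\sqrt{\frac{d-1}{d\,h}}\;\Big(\frac{k}{|\ln\epsilon|}\Big)^{p/2}.
\end{equation}
\end{theorem}

\begin{proof}
Let the limit be $\Gamma\in\cC_+$. By \eqref{band}, a critical solution cannot leave the band $|q-q_*|\le\eta$ once it is inside with $\chi\ge\chi_\eta$. Since $\ddot w$ is bounded, it then has $\dot w=O(\sqrt\eta)$, and so $s-s_*=O(\sqrt\eta)$. Consequently, for any small $\rho>0$ there is a $\chi_0$ with the following property. For $\chi\ge\chi_0$ we have $|\sigma-\sigma_\infty|\le\rho$, and all critical solutions close to $\Gamma$ obey $|\bar z-z_*|\le\rho$.

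Given the regular solution $z$, let $\bar z$ be the critical solution on the same diagonal segment at $\chi_0$. Then $D=\bar z-z\ge0$, and $|D(\chi_0)|\asymp\epsilon$ because $\cC_+$ is a Lipschitz graph. At $z=z_*$ and $\sigma=\sigma_\infty$ the Jacobian is
\begin{equation}
J_*=\begin{pmatrix}(d-1)\sigma_\infty&d-\sigma_\infty^2\\2(d-1)&0\end{pmatrix}.
\end{equation}
Its positive eigenvalue is $k$, with the positive left eigenvector $\ell=(k,\,d-\sigma_\infty^2)$. As long as $|D|\le\rho$ we have $\bar J=J_*+O(\rho)$, and since $D\geq0$,
\begin{equation}\label{growth}
\frac{\dd}{\dd\chi}\ln(\ell\cdot D)=k+O(\rho).
\end{equation}
Therefore $|D|$ reaches $\rho$ at $\chi_1=|\ln\epsilon|/(k+O(\rho))+O(1)$. Here and below $O(1)$ may depend on $\rho$, but not on $\epsilon$.

Let $\chi_E$ be the value of $\chi$ at which $z$ passes from $W_+$ into $E$. Up to this point $z$ is bounded, because $|w|<u\le\bar u$. The off-diagonal entries of $\bar J$ are then bounded below, so the sum of the components of $D$ grows exponentially in $\chi$ while remaining bounded. Hence $\chi_E-\chi_1=O(1)$. The corresponding interval of $\tau$ is also $O(1)$, since $\dd\tau=d\,s^2\dd\tau-\dd w\le d\,\dd\chi-\dd w$. As $\rho$ is arbitrary,
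\begin{equation}\label{chiE}
\chi_E\sim|\ln\epsilon|/k .
\end{equation}

Before $\chi_0$ the warp factor is uniformly bounded below, and in $E$ it increases. In between, $a=\cosh w/(\sqrt U\cosh u)\asymp U^{-1/2}$. Thus
\begin{equation}\label{amin}
a_{\min}\asymp U(\chi_E)^{-1/2}=e^{-(\sigma_\infty+o(1))\chi_E},
\end{equation}
which gives the first two statements in \eqref{scaling}.

If $U\sim h\chi^p$, then $\sigma_\infty=w_*=0$. On $[\chi_0,\chi_1]$ we have $a\sqrt U=1/\cosh u_*+O(\rho)$, and on $[\chi_1,\chi_E]$ we have $a\sqrt U\ge1/\cosh(u_*+\rho)$. Since $U(\chi_1)\sim U(\chi_E)$ and $\cosh^2u_*=d/(d-1)$, this gives \eqref{logscaling}.

On $[\chi_0,\chi_1]$ we have $\dd\mu/\dd\chi=1/(s\cosh w)=\sqrt{d-\sigma_\infty^2}+O(\rho)$. The rest of the solution contributes $O(1)$ to $\mu_+$, by the bound on the $\tau$ interval above and by \eqref{inE}. This gives the formula for $\mu_+$.

Finally, $|\dot\chi|\le\dot A$ in $E$. Between entering $E$ and reaching $a=2$, the field therefore changes by at most $\ln(2/a_{\min})=(\sigma_\infty+o(1))\chi_E$. At $a=2$ it is at least $(1-\sigma_\infty-o(1))\chi_E\to\infty$. So the reversed solution, whose coordinates are $(\alpha_+,\beta_+)$, leaves every compact subset of $\cP$.
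\end{proof}

The exponent $\gamma$ depends only on $d$ and $\sigma_\infty$. It is independent of $\Delta$ and of the rest of the potential.

\subsection{ICFT and BCFT in $d=2$}\label{sec:d2}

In $d=2$ we have $\chi=\phi$. The model of \cite{GS} is $V=-\frac12+\frac12\Delta(\Delta-2)\phi^2+\frac1{4!}\lambda_4\phi^4$, that is,
\begin{equation}\label{quartic}
U=1+b\phi^2+h\phi^4,\qquad \nu=\Delta-1,\qquad b=1-\nu^2,\qquad h=-\lambda_4/12 .
\end{equation}
The values used there are $\lambda_4=-4.8$ and $\Delta=1.2,\ 1.202,\ 1.212$.

\begin{theorem}\label{thm:quartic}
Let $1<\Delta\le1.22$ and $-4.8\le\lambda_4<0$. Then \eqref{quartic} is shallow. On the ray $\alpha=0$ there is a number $0<\beta_c<\infty$ such that the solution is regular for $0\le\beta<\beta_c$, lies in $\cC_+$ for $\beta=\beta_c$, and lies in $\cK_+$ for $\beta>\beta_c$. Theorem \ref{thm:scale} applies with $\epsilon\asymp\beta_c-\beta$.
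\end{theorem}

\begin{proof}
Put $x=a\cosh\phi$, $y=a\sinh\phi$ and $t=y/x=\tanh\phi$. The equations \eqref{eom} become
\begin{equation}\label{xy}
x''=m_xx,\qquad y''=m_yy,\qquad m_x=U(1-\sigma t),\qquad m_y=U(1-\sigma/t),
\end{equation}
with the constraint $x'^2-y'^2-(x^2-y^2)U=-1$.

\emph{Step 1: two inequalities.} We have $0.95\le b<1$ and $0<h\le2/5$. We claim that
\begin{gather}
U(1\mp\sigma)>9/16,\label{ineq1}\\
\nu^2-m_y\le t^2/6\ \ \text{for } t>0,\qquad \nu^2-m_y\le0\ \ \text{for } t\ge0.81 .\label{ineq2}
\end{gather}
By reflection it suffices to prove \eqref{ineq1} for $U(1-\sigma)=1-b\phi(1-\phi)-h\phi^3(2-\phi)$. This is at least $1$ outside $[0,2]$. Inside, the worst case is $h=2/5$. The polynomial then has second derivative at least $2b-3h\ge0.7$. At $\phi=1$ it has value $0.6$ and slope $b-0.8\in[0.15,0.2]$. Its minimum is thus at least $0.6-0.2^2/1.4>9/16$. Since $\sigma_\infty=0$, the potential is shallow.

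For \eqref{ineq2}, the bound $\phi\coth\phi\le1+\phi^2/3$ gives
\[
\nu^2-m_y\le h\big(2\phi^2-\tfrac13\phi^4\big)-\tfrac23b\,\phi^2 .
\]
This is negative for $\phi^2\ge6$, and otherwise it is at most $\frac16\phi^2(1-\frac45\phi^2)$. Now $t\ge0.81$ implies $\phi^2\ge5/4$, while for $\phi^2\le5/4$ we have $t^2\ge(\phi-\phi^3/3)^2\ge\phi^2(1-\frac23\phi^2)$. This proves \eqref{ineq2}.

\emph{Step 2: the ray near the boundary.} For small $t$, $m_x=1+O(t^4)$ and $m_y=\nu^2-\zeta t^2+O(t^4)$, with $\zeta=2h-2b/3\le1/6$. Consider the integral equations
\begin{equation}\label{volterra}
\begin{aligned}
\hat x&=e^{-r}+\kappa e^r+\int_{-\infty}^r\sinh(r-\tilde r)\,(m_x-1)\,\hat x\,\dd\tilde r,\\
\hat y&=Be^{-\nu r}+\frac1\nu\int_{-\infty}^r\sinh\big(\nu(r-\tilde r)\big)\,(m_y-\nu^2)\,\hat y\,\dd\tilde r ,
\end{aligned}
\end{equation}
where $t=\hat y/\hat x\sim Be^{(1-\nu)r}$. Because $\nu<1/2$, the integrals converge and are $o(e^r)$ and $o(e^{\nu r})$ respectively. For sufficiently negative $r$ they define a contraction, whose fixed point depends smoothly on $(\kappa,B)$.

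For $\kappa>0$, the pair $(x,y)=(\hat x,\hat y)/(2\sqrt\kappa)$ satisfies \eqref{xy} and the constraint. Since $\mu\sim2\sqrt\kappa\,e^r$ and $\hat y$ has no $e^{\nu r}$ term, this solution has
\begin{equation}
\alpha=0,\qquad \beta=B\,(4\kappa)^{-(1-\nu)/2}.
\end{equation}
At $B=1$, the limit $\beta\to\infty$ is the solution with $\kappa=0$, which has $q\equiv1$.

We need two consequences of \eqref{volterra}. First,
\begin{equation}\label{Yinit}
Y\equiv-\frac{y'}{y}=\nu+\frac{\zeta\,t^2}{2-4\nu}+o(t^2),\qquad \frac{\zeta}{2-4\nu}<0.15 .
\end{equation}
Second, at $B=1$ and fixed $r\to-\infty$,
\[
\partial_\kappa\ln t\sim-e^{2r},\qquad \partial_\kappa(\ln t)'\sim-2e^{2r},\qquad (\ln t)'\to1-\nu,\qquad (\ln t)''\to0 .
\]
At fixed small $\phi$ it follows that $\partial_\kappa\phi'<0$, and also $\partial_\kappa\ln\cosh w=\partial_\kappa\ln(aN)=-1/(2\kappa)+o(1)$. Hence
\begin{equation}\label{mono}
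\partial_\beta u>0,\qquad\partial_\beta w>0\qquad\text{at fixed }\phi .
\end{equation}
This holds for small $\phi$, locally uniformly in $\beta>0$. By \eqref{coop} it persists as long as $\phi$ increases.

\emph{Step 3: a solution on which $\phi$ turns around is regular.} Let $\beta>0$, and define $Z_\pm=-(\ln(x\pm y))'=N(q\mp s)$. These start at $1$ and obey $Z_\pm'=Z_\pm^2-U(1\mp\sigma)$. By \eqref{ineq1}, once $Z_\pm<3/4$ it remains so. We claim that
\begin{equation}\label{barrier}
Y<\nu+0.3\,t^2\qquad\text{as long as } Z_+\ge3/4 .
\end{equation}
This holds initially by \eqref{Yinit}. We have $Y'=Y^2-m_y$ and $t'=t(1+t)(Z_+-Y)$. At a first point of equality in \eqref{barrier}, using $\nu\le0.22$,
\[
\frac{(\nu+0.3\,t^2-Y)'}{t^2}\ge P(t)-\frac{\nu^2-m_y}{t^2},\qquad P(t)=0.186+0.318\,t-0.27\,t^2-0.18\,t^3 .
\]
The function $P$ is concave on $[0,1]$, with $P(0)>1/6$, $P(0.81)>0.17>1/6$ and $P(1)=0.054$. By \eqref{ineq2} the right hand side is positive, so equality cannot be reached. Thus $Y<0.52$, and
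\begin{equation}\label{fast}
\phi'=\frac{t\,(Z_+-Y)}{1-t}\ge0.23\,\frac{e^{2\phi}-1}{2}>0\qquad\text{as long as }Z_+\ge3/4 .
\end{equation}

At a turning point of $\phi$ we therefore have $Z_+=Z_-<3/4$, and both stay below $3/4$ afterwards. On $\cK_\pm\cup\cC_\pm$, however, $Z_\mp\to\infty$. So a solution with a turning point is regular. Every other solution on the ray has $\phi'>0$ throughout and lies in $\cK_+\cup\cC_+$.

\emph{Step 4: large sources are kinetic.} The estimate \eqref{fast} also holds for $\kappa=0$. There $q=1$, $Z_+>0$ and $s=(U-Z_+^2)/(U+Z_+^2)$. If $Z_+$ ever drops below $3/4$, then $s\ge7/25$ from then on, so $\phi\to\infty$ and $s\to1$. If it does not, then \eqref{fast} gives $\phi\to\infty$ and $\sinh u=\phi'/\sqrt U\to\infty$. In both cases the solution enters the interior of $Q_+$. By continuity, so do the solutions with small $\kappa>0$.

\emph{Step 5: conclusion.} The ray starts in the open set $\cR$ and ends in the open set $\cK_+$. By Step 3 it therefore meets $\cC_+$, at some $\beta_c$. By \eqref{mono} and the comparison principle, if a solution on the ray is not regular, then all those with larger $\beta$ lie strictly above it and are kinetic. This gives the stated partition.

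At $\beta_c$ both components of $\partial_\beta z(\chi_0)$ are positive, whereas no two points of $\cC_+$ are ordered. The distance from $\cC_+$ is therefore comparable to $|\beta-\beta_c|$.
\end{proof}

Together with Theorem \ref{thm:scale}, this proves the behavior observed in \cite{GS}: the minimum of $f$ tends to zero, while $\mu_+$ and the pair $(\alpha_+,\beta_+)$ diverge. It also excludes any further regular or singular windows in $\beta$.

\subsubsection{A solvable potential}

The equations \eqref{xy} are linear for
\begin{equation}\label{solv}
U=1+\Delta(2-\Delta)\sinh^2\phi,\qquad 1<\Delta<2,
\end{equation}
since then $m_x=1$ and $m_y=\nu^2$. Variables of this kind are familiar from integrable flat cosmologies \cite{FSS}. In $d=2$ the curvature of the slices only shifts the constraint, so they remain useful. The solution with $\alpha=0$ is
\begin{equation}\label{exact}
x=e^{-r}+\tfrac14e^r,\qquad y=\beta e^{-\nu r},\qquad a^2=x^2-y^2 .
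\end{equation}
It is regular if and only if $y<x$ everywhere. Minimizing $xe^{\nu r}$ gives
\begin{equation}
\beta_c=2^{\Delta-1}\Delta^{-\Delta/2}(2-\Delta)^{-(2-\Delta)/2},\qquad a_{\min}^2\sim\frac{2\,(1-\beta/\beta_c)}{\Delta(2-\Delta)} .
\end{equation}
This potential has $\sigma_\infty=1$ and lies on the border of the shallow class. Its exponent $1/2$ agrees with the limit $\sigma_\infty\to1$ of \eqref{gamma}.

\subsection{Steep potentials and the GPPZ flow in $d=4$}

\begin{theorem}\label{thm:steep}
For a steep potential there are constants $M_0$ and $N_0$ such that every solution in $\cP$ with bounded $\chi$ obeys $|\chi|\le M_0$ and $N\le N_0$. Moreover:
\begin{itemize}
\item[(i)] All solutions outside a compact subset of $\cP$ are singular.
\item[(ii)] On $\cR$ we have $a_{\min}\ge1/N_0$, and $(\alpha_+,\beta_+)$ is bounded.
\item[(iii)] The boundary $\partial\cR$ is nonempty. Its solutions extend to $r=\infty$, with $1/N_0\le a\le2$ for all large $r$, and $\phi$ changes sign infinitely often. As $\partial\cR$ is approached, $\mu_+\to\infty$.
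\end{itemize}
\end{theorem}

\begin{proof}
Let $M=\sup|\chi|<\infty$. We first show that
\begin{equation}\label{Nbound}
N^2\le2U(M)\qquad\text{for all }\tau .
\end{equation}
Suppose this fails at some point. Using the reversal, we may assume $q\ge0$ there. Then $s^2=1-U/N^2>1/2\ge1/d$, so $w$ increases and $N$ does not decrease. These conditions persist, and $|\dot\chi|>1/\sqrt2$ forever. This contradicts the boundedness of $\chi$.

Next choose $\eta>0$ and $\chi_s>0$ such that $\sigma\ge1+\eta$ for $\chi\ge\chi_s$. Suppose that $M>\chi_s+T+1$, where the constant $T$ is fixed below. There is a turning point with $|\chi|>M-1$. Otherwise $\chi$ would converge monotonically to a nonzero value, giving $u\to0$ while $\dot u$ has a nonzero limit. Using the two symmetries, we may place the turning point at $\tau=0$ with $\chi>0$ and $w\ge0$.

For $0<\tau\le T$ we have $\chi\ge\chi_s$. Also $v\equiv-u>0$, because $\dot u=-\sigma<0$ wherever $u=0$. As long as $w+v\ge0$, equation \eqref{cones} gives $\dot w+\dot v\ge\sigma-1$. Hence $w+v\ge\eta\tau$.

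Define $v_0$ by $d\tanh^2v_0=3/2$, and put $T_0=v_0/\eta$ and $T_1=3T_0+v_0$. For $\tau\ge T_0$, the condition $w\le0$ implies $v\ge v_0$ and so $\dot w\ge1/2$. Since $w(T_0)\ge-T_0$, we get $w\ge0$ for $\tau\ge3T_0$. From then on $\dot v=d\,q|s|+\sigma\ge1$. So for $\tau\ge T_1$ we have $v\ge v_0$ and $\dot w\ge1/2$. By \eqref{aux},
\[
\ln\frac{N(T)}{N(0)}\ge-d\,T_1+\frac32\int_0^{T-T_1}\tanh\frac\tau2\,\dd\tau .
\]
Fix $T$ so that the right hand side exceeds $\sigma_m+\frac12\ln2$. This choice depends only on $d$ and $U$. Since $N(0)^2\ge U(M-1)\ge e^{-2\sigma_m}U(M)$, we obtain a contradiction with \eqref{Nbound}. We may thus take $M_0=\chi_s+T+1$ and $N_0^2=2U(M_0)$.

These bounds are preserved under limits, and they bound $(\chi,u)$ at $a=2$. So the nonsingular solutions form a compact subset of $\cP$, which is (i). Statement (ii) follows from $a=\cosh w/N$ and from the fact that the reverse of a regular solution is regular.

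The set $\cR$ is open, nonempty and bounded, so it has a boundary. A boundary solution obeys the same bounds but is not regular. Hence $a\le2$ and $\cosh w\le2N_0$ for all late $\tau$. Both $r=\int\dd\tau/N$ and $\mu=\int\dd\tau/\cosh w$ then diverge, and $\mu_+\to\infty$ follows by continuous dependence.

Suppose finally that $\chi$ eventually had one sign. Since $\dot u=-\sigma$ at $u=0$, the variable $u$ could then change sign at most once more. So $\chi$ would be eventually monotone, giving $s\to0$ and $\dot w\to-1$. This is impossible because $w$ is bounded.
\end{proof}

The condition $\sigma_\infty>1$ is sharp. Let $\sigma_\infty<1$, with no assumption on $\sigma_m$, and choose $\chi_s$ such that $\sigma\le1-\eta$ for $\chi\ge\chi_s$. Consider the reversal symmetric solution with $u=w=0$ at $\chi=M\gg\chi_s$. By \eqref{cones}, $w+|u|\le-\eta\tau$ for as long as $\chi\ge\chi_s$. If $\chi$ never drops to $\chi_s$, then $a\to\infty$. If it does, then at that point $a\ge\cosh(\eta(M-\chi_s))/\sqrt{U(\chi_s)}>1$. In either case the solution is regular by Lemma \ref{lem:trap}, and $a_{\min}=U(M)^{-1/2}$ is arbitrarily small.

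The GPPZ potential used in \cite{GS} is
\begin{equation}
U=\tfrac18\big(1+\cosh2\sqrt2\chi\big)\big(3+\cosh2\sqrt2\chi\big),\qquad \sigma_\infty=2\sqrt2 ,
\end{equation}
so it is steep. Theorem \ref{thm:steep} shows that the ray $\alpha=0$ leaves $\cR$ at a finite source, and that all sufficiently large sources give singular solutions. The transition differs from that of section \ref{sec:d2}, however. The function $f$ stays bounded away from zero as the transition is approached from the regular side, $\alpha_+$ and $\beta_+$ remain bounded, and the threshold solution has no singularity.

Both types of transition occur in the minimal three dimensional gauged supergravity studied in \cite{GHM}. In our normalization its potential is
\begin{equation}
U=\cosh^2(\sqrt2\,\mathsf a\phi)\big[1+(1-2\mathsf a^2)\sinh^2(\sqrt2\,\mathsf a\phi)\big].
\end{equation}
For $0<\mathsf a^2<1/2$ our assumptions hold, with $\sigma_m=\sigma_\infty=2\sqrt2\,\mathsf a$. The type of the transition therefore changes at $\mathsf a^2=1/8$. Below this value $\gamma=2\mathsf a/(\mathsf a+\sqrt{2-7\mathsf a^2})$.

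\section{Entanglement entropy and energy transmission}\label{sec4}

In this section $d=2$, and $c$ is the central charge.

\subsection{ICFT observables}

The Ryu--Takayanagi formula \cite{RT}, applied to an interval ending on the interface, gives an effective central charge $c_{\rm eff}=c\,a_{\min}$ \cite{GM,KLS}. The energy transmission coefficient of a smooth wall was found in \cite{Bachas}. In our units it is $\cT=(1+\int\phi'^2\dd r)^{-1}$. Integrating the second equation in \eqref{eom}, we can write this as
\begin{equation}
\cT=\frac2{\mathcal I},\qquad \mathcal I=\int\frac{\dd r}{a^2}=\int\frac{N\,\dd\tau}{\cosh^2w}.
\end{equation}

For a shallow potential we split $\mathcal I$ as in the proof of Theorem \ref{thm:scale}. The part before $\chi_0$ is bounded. The part after $\chi_1$ is $O(\sqrt{U(\chi_E)})$, since the passage to $E$ takes bounded $\tau$, and in $E$ the function $N$ decreases and \eqref{inE} holds. On $[\chi_0,\chi_1]$,
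\begin{equation}
\frac{\dd\mathcal I}{\dd\chi}=\frac{\sqrt U\cosh u}{s\cosh^2w}=\big(2-\sigma_\infty^2+O(\rho)\big)\sqrt U .
\end{equation}
If $\sigma_\infty>0$, this gives $\mathcal I\asymp\sqrt{U(\chi_E)}$. By \eqref{amin},
\begin{equation}
\cT\asymp\frac{c_{\rm eff}}c=\epsilon^{\gamma+o(1)},\qquad\gamma=\frac{2\sigma_\infty}{\sigma_\infty+\sqrt{16-7\sigma_\infty^2}} .
\end{equation}
For the quartic model of Theorem \ref{thm:quartic} we have $k=2$ and $\chi_E\sim\frac12|\ln\epsilon|$, and $\mathcal I\sim\frac23\sqrt h\,\chi_E^3$. With \eqref{logscaling}, as $\beta$ increases to $\beta_c$,
\begin{equation}\label{obs}
\frac{c_{\rm eff}}c\sim\frac{4\sqrt6}{\sqrt{|\lambda_4|}\;\ln^2(\beta_c-\beta)},\qquad
\cT\sim\frac{48\sqrt3}{\sqrt{|\lambda_4|}\;|\ln(\beta_c-\beta)|^3}.
\end{equation}
The interface becomes totally reflecting, and the logarithmic entanglement across it disappears. This supports the interpretation in \cite{GS} that the two sides decouple at $\beta_c$.

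For a steep potential, Theorem \ref{thm:steep}(iii) shows that $\mathcal I=\int\dd\mu/a$ diverges at $\partial\cR$. So again $\cT\to0$, but now $c_{\rm eff}\ge c/N_0$. The transmission of energy is switched off while the entanglement survives.

\subsection{BCFT boundary entropy}

We follow the prescription of \cite{GS}. If the singularity is at $r=r_s$, then
\begin{equation}
\ln g=\frac c6\lim_{\mu\to0}\big(r_s-r(\mu)+\ln\mu\big).
\end{equation}
Choose $\kappa=1/4$ and $B=\beta$ in \eqref{volterra}. Then $\mu\sim e^r$ and $\ln g=c\,r_s/6$.

For the solvable potential \eqref{solv}, the solution \eqref{exact} shows that $G=g^{6/c}$ is the smaller positive root of
\begin{equation}
G^{\Delta-2}+\tfrac14G^\Delta=\beta .
\end{equation}

For the quartic model with $\beta\ge\beta_c$,
\begin{equation}\label{rs}
r_s=r(\chi_0)+\int_{\chi_0}^\infty\frac{\dd\chi}{\sqrt U\sinh u}.
\end{equation}
The integral converges, also at $\beta_c$, where $\sinh u\to1$. As $\chi_0\to0$ we have $r(\chi_0)=(1-\nu)^{-1}\ln(\chi_0/\beta)+o(1)$. Together with \eqref{mono}, this shows that $g$ is strictly decreasing in $\beta$.

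To find the behavior near $\beta_c$, put $\epsilon=\beta-\beta_c$ and $D=z-\bar z\ge0$, where $\bar z$ is the critical solution. Choose $\chi_0$ and $\chi_1$ as in the proof of Theorem \ref{thm:scale}. Equation \eqref{growth} applies unchanged. We compare \eqref{rs} for $z$ and $\bar z$ term by term.
\begin{itemize}
\item The terms $r(\chi_0)$ differ by $O(\epsilon)$.
\item On $[\chi_0,\chi_1]$, equation \eqref{growth} gives $|D|=O(e^{\chi-\chi_1})$. The integrals differ by $O(\chi_1^{-2})$.
\item Beyond $\chi_1$, equation \eqref{coop} gives $\dd D_u/\dd\chi\ge2(q-\bar q)$ and $\dd D_w/\dd\chi\ge2(s-\bar s)$. Since $\bar z$ is bounded and $|D(\chi_1)|=\rho$, the variable $u$ grows at least linearly after a bounded interval. The remaining integral for $z$ is thus $O(\chi_1^{-2})$, while that for $\bar z$ is asymptotic to $1/(\sqrt h\,\chi_1)$.
\end{itemize}
Using $\chi_1=|\ln\epsilon|/(2+O(\rho))+O(1)$ and letting $\rho\to0$, we obtain
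\begin{equation}
\ln g(\beta_c)-\ln g(\beta)\sim\frac{2c}{\sqrt{3|\lambda_4|}\;|\ln(\beta-\beta_c)|}.
\end{equation}
The boundary entropy thus attains a finite maximum at the transition, and approaches it with infinite slope.

\section{Discussion}\label{sec5}

We have shown that an AdS sliced interface can degenerate in two different ways. For shallow potentials the neck pinches off, with scaling laws fixed by the large field behavior of the potential. For steep potentials the neck keeps a finite size and becomes infinitely long. The dividing value $\sigma_\infty=1$ lies below the confinement threshold $\sigma_\infty=\sqrt d$, so the type of the transition is not determined by whether the Poincar\'e sliced theory confines.

Our results for steep potentials are less complete than those for shallow ones. We have not shown that the GPPZ ray crosses $\partial\cR$ only once. Nor have we shown that the threshold solution approaches a periodic orbit, as the numerical results of \cite{GKN} suggest. Potentials with $\sigma_\infty\le1\le\sigma_m$ are not classified here, and we do not expect the parameter range in Theorem \ref{thm:quartic} to be optimal.

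All our statements concern classical solutions. We have not studied their stability, or whether the singularities are acceptable in the sense of \cite{Gubser}. For shallow potentials the curvature at the neck grows as the transition is approached, so the scaling laws apply when the classical limit is taken first. It would be interesting to reproduce the exponent \eqref{gamma}, or the logarithms in \eqref{obs}, from a field theory analysis of the coupling $\beta/x_\perp^{d-\Delta}$.

\end{document}
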